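\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\Fol{\operatorname{Fol}}
\def\PP{\mathbb P}
\def\CC{\mathbb C}
\def\OO{\mathcal O}
\def\g{\mathfrak g}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Foliations of low degree]{Foliations of low degree\\ on a rational homogeneous manifold\\ of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every rational homogeneous manifold $S=G/P$ of Picard number one, the codimension one foliations of minimal degree are the pencils of hyperplane sections. For $G$ simply laced, all foliations of degree one extend to the ambient projective space, and so do those of degree two without a rational first integral. All foliations of degree two extend exactly when $P$ is attached to an end node of the Dynkin diagram, and they then form six irreducible components.
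\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected complex simple group, and let $P$ be the maximal parabolic subgroup attached to a simple root $\alpha_k$. We assume that $S=G/P$ has dimension $n\geq 3$, and embed it in $\PP(V)$ by the ample generator $\OO(1)$ of its Picard group. A \emph{foliation of degree $d$} on $S$ is a form $\omega\in H^0(S,\Omega^1_S(d+2))$, taken up to scale, which satisfies $\omega\wedge d\omega=0$ and has no zeros in codimension one. Such foliations form a quasi-projective variety $\Fol(S,d)$. We say that $\omega$ \emph{extends} if it is the restriction of a foliation of the same degree on $\PP(V)$.

Three constructions give examples. The \emph{logarithmic} forms of type $(d_1,\dots,d_r)$ are $F_1\cdots F_r\sum\lambda_i\,dF_i/F_i$, where $\deg F_i=d_i$ and $\sum\lambda_id_i=0$. A \emph{linear pull-back} is the pull-back of a foliation on a projective space by linear forms. The \emph{exceptional} foliation of degree two on $\PP^3$ is
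\begin{equation}\label{exc}
\omega_E=\frac{3C\,dQ-2Q\,dC}{x_0},\quad Q=x_1^2+x_0x_2,\quad C=x_1^3+\tfrac32x_0x_1x_2+x_0^2x_3 .
\end{equation}

\begin{theorem}[Jouanolou \cite{Jo} for $d\le1$, Cerveau--Lins Neto \cite{CL} for $d=2$]\label{known}
For $m\geq3$, the irreducible components of $\Fol(\PP^m,d)$ are the closures of the following families:
\begin{enumerate}
\item[\rm(a)] $d=0$: logarithmic forms of type $(1,1)$;
\item[\rm(b)] $d=1$: logarithmic forms of types $(1,2)$ and $(1,1,1)$;
\item[\rm(c)] $d=2$: logarithmic forms of types $(1,3)$, $(2,2)$, $(1,1,2)$ and $(1,1,1,1)$, linear pull-backs from $\PP^2$, and linear pull-backs of $\omega_E$.
\end{enumerate}
\end{theorem}

Benedetti, Faenzi and Muniz \cite{BFM} raised the problem of describing $\Fol(S,d)$ for other $S$ and small $d$, and of deciding whether its members extend. They settled the case $d=0$ for Grassmannians of lines and several cominuscule varieties. Degree zero is also known for quadrics \cite{ACM} and for adjoint varieties \cite{Ku}. Degree one on the quadric $\mathbb Q^3$ is classified in \cite{LPT1}, and extension from hypersurfaces is studied in \cite{Fi}.

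We first solve the problem in minimal degree for all $S$.

\begin{theorem}\label{main0}
There is no foliation of negative degree on $S$. The foliations of degree zero are the forms $a\,db-b\,da$ with $a,b\in V^*$ linearly independent.
\end{theorem}

An \emph{integrating factor} of $\omega\in\Fol(S,d)$ is a nonzero $F\in H^0(S,\OO(d+2))$ such that $\omega/F$ is closed.

\begin{theorem}\label{main1}
Suppose that $G$ is simply laced.
\begin{enumerate}
\item[\rm(1)] Every foliation of degree one on $S$ has an integrating factor and extends. If $S$ contains a $\PP^3$, then $\Fol(S,1)$ has exactly two irreducible components.
\item[\rm(2)] A foliation of degree two on $S$ has an integrating factor, or is a linear pull-back from $\PP^2$, or has a rational first integral. In the first two cases it extends.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
Suppose that $G$ is simply laced. Every foliation of degree two on $S$ extends if and only if $\alpha_k$ is an end node of the Dynkin diagram. In that case $\Fol(S,2)$ has exactly six irreducible components, given by the families of Theorem \ref{known}{\rm(c)}.
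\end{theorem}

Thus the theorem of Cerveau and Lins Neto holds on quadrics of even dimension at least six, on spinor varieties, and on the varieties $(E_r,\alpha_k)$ with $k\in\{1,2,r\}$. Its extension statement fails on every Grassmannian other than a projective space, because of the foliation in Proposition \ref{example}. We know of no earlier classification in degree two on any $S$ other than projective space. When $\alpha_k$ is an inner node, we do not classify the foliations of degree two with a rational first integral.

The proofs start from a neighborhood of one line. That sections near a line are global goes back to Chow \cite{Ch} (see also \cite{Ba}), and extending closed forms from a plane section is an idea of Cerveau and Mattei \cite{CM}. In Section 4 we use the foliation induced on a space of rational curves, which is due to Loray, Pereira and Touzet \cite{LPT2}; Theorem \ref{main1}(2) is an analogue of their structure theorem on projective space. Varieties of minimal rational tangents, as in \cite{HM}, supply the transversality that these methods require.

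Section 2 contains the extension lemmas. Section 3 treats degrees zero and one, and Section 4 proves the trichotomy in degree two. Section 5 deals with end nodes, gives the example for inner nodes, and concludes the proofs.

\section{Preliminaries}

\subsection{Lines and planes}\label{lines}

The ring $R=\bigoplus_m H^0(S,\OO(m))$ is factorial and generated by $R_1=V^*$. Every prime divisor of $S$ meets every line. Every hyperplane section of $S$ is normal, because its $G$-translates degenerate to the Schubert divisor, which is normal \cite{RR}.

Let $\mathcal C_x\subset\PP(T_xS)$ be the variety of minimal rational tangents, that is, of directions of lines through $x$. Its linear span defines an invariant distribution $D\subset TS$. As $P$ is maximal, $D$ generates $TS$ under brackets. Hence no foliation is tangent to all lines.

When $G$ is simply laced we use the following facts from \cite{HM} and \cite{LM}.
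\begin{enumerate}
\item[(L1)] The symbol algebra of $D$ is $\g_1\oplus\g_2\oplus\cdots$, where $\g_j$ is spanned by the roots with $\alpha_k$-coefficient $j$. Each nonzero $\g_j$ is an irreducible module over the Levi subgroup.
\item[(L2)] On a line $\ell$ we have $TS|_\ell=\OO(2)\oplus\OO(1)^p\oplus\OO^q$. The fiber at $x$ of the positive part $T^+=\OO(2)\oplus\OO(1)^p$ is the affine tangent space of $\mathcal C_x$ at $[T_x\ell]$.
\item[(L3)] $\mathcal C_x$ is a Segre product of minimally embedded irreducible Hermitian symmetric spaces, one for each neighbor of $\alpha_k$. In particular its hyperplane sections are reduced. The tangent bundles of the planes of $S$ containing $\ell$ span $T^+$. These planes form an irreducible family if $\alpha_k$ is an end node.
\end{enumerate}

\subsection{Neighborhoods of a line}

\begin{lemma}\label{nbhd}
Let $U\subset S$ be a connected open neighborhood of a line $\ell$, and let $m\geq1$.
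\begin{enumerate}
\item[\rm(1)] Every holomorphic section of $\OO(m)$ on $U$ extends to $S$.
\item[\rm(2)] A holomorphic map $\phi:U\to\PP^r$ with $\phi^*\OO(m)\cong\OO(m)|_U$ is given by linear forms.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Lie algebra $\g$ acts on $W=H^0(U,\OO(m))$. Suppose that $s\in W$ vanishes to order $\nu>m$ at a point of a line $\ell'\subset U$. Applying fewer than $\nu-m$ elements of $\g$ to $s$ gives a section of order greater than $m$ at that point, which is therefore zero on $\ell'$. So $s$ has order at least $\nu-m$ at every point of $\ell'$.

Fix $x\in\ell$ with stabilizer $P$. Chains of $r$ translates of $\ell$, each with two marked points and starting at $x$, are parametrized by an irreducible variety. Its endpoint map is dominant for large $r$. Indeed, the elements $g$ such that $x$ and $gx$ lie on a translate of $\ell$ form an irreducible set which properly contains $P$, so they generate $G$. The chains close to the constant chain lie in $U$, and their endpoints therefore fill a set with nonempty interior. It follows that a section of order greater than $rm$ at $x$ is zero.

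Thus $W$ has finite dimension and is a $G$-module. View sections as homogeneous functions on the cone over $S$, and choose $v$ over $x$. The regular function $g\mapsto(g^{-1}s)(v)$ on $G$ equals $s(gv)$ near the identity. Hence it is $P$-semi-invariant and defines the required extension.

(2) By (1), the pull-backs of the monomials of degree $m$ extend to elements $s_I\in R_m$. They have no common zero on $\ell$, hence no common factor. So $\phi$ is the restriction of a rational map $[l_0:\dots:l_r]$, where the $l_i\in R_e$ are coprime. The coprime tuples $(l^I)$ and $(s_I)$ are proportional, which forces $e=1$.
\end{proof}

\subsection{Flat sections and integrating factors}

For $\omega\in\Fol(S,d)$, put $N=\OO(d+2)$ and let $T_\omega\subset TS$ be the kernel of $\omega$. Near a point where $\omega\neq0$, write $\omega=g\,du$ with $u$ a submersion and $g$ a generator of $N$. A section of $N^m$ is \emph{flat} if it has the form $g^m\varphi(u)$ in all such charts. The integrating factors are the nonzero flat sections of $N$.

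If a vector field $v$ preserves the foliation, then contracting $\omega\wedge d\omega=0$ with $v$ shows that $\omega(v)$ is flat. So either $v$ is tangent to the foliation or $\omega(v)$ is an integrating factor.

We write $\omega|_Z$ for the pull-back of $\omega$ to a submanifold $Z$. A linear subspace $Z\subset S$ is \emph{transverse} if $\omega|_Z$ has no zeros in codimension one.

\begin{lemma}\label{flat}
Let $Z$ be transverse, and let $\ell\subset Z$ be a line on which $\omega|_Z$ has no zero. Every flat section of $N^m|_Z$ extends to a flat section of $N^m$ on $S$. At each point of $\ell$, both sections are given by the same function $\varphi$.
\end{lemma}

\begin{proof}
At a point of $\ell$ the function $u|_Z$ is a submersion. So the given section equals $g^m\varphi(u)|_Z$ for a unique germ $\varphi$. By uniqueness, the germs $g^m\varphi(u)$ glue on a neighborhood of $\ell$ in $S$. Now apply Lemma \ref{nbhd}(1).
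\end{proof}

\begin{lemma}\label{closed}
A foliation with an integrating factor extends. So does a linear pull-back.
\end{lemma}

\begin{proof}
Let $F=\prod F_i^{r_i}$ be the prime decomposition of an integrating factor, and let $\lambda_i$ be the residues of $\omega/F$. The residue theorem on a general line gives $\sum\lambda_i\deg F_i=0$. Since $S$ is simply connected, a closed rational form without residues is exact. Therefore
$$\frac{\omega}{F}=\sum\lambda_i\frac{dF_i}{F_i}+d\Big(\frac{A}{\prod F_i^{r_i-1}}\Big)$$
for some $A\in R$. Lifting $A$ and the $F_i$ to polynomials on $V$ gives an integrable form on $\PP(V)$ which restricts to $\omega$. For a linear pull-back such a form is given by the same linear forms. In both cases it has no divisor of zeros, because $\omega$ has none.
\end{proof}

\begin{lemma}\label{P3}
A foliation of degree two on $\PP^3$ has an integrating factor, or is a linear pull-back from $\PP^2$, or is projectively equivalent to $\omega_E$.
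\end{lemma}

\begin{proof}
Having an integrating factor is a closed condition. So is being a linear pull-back from $\PP^2$, which means being killed by a nonzero constant vector field. By Theorem \ref{known}, we may therefore assume that $\omega$ lies in the boundary of the orbit of $\omega_E$.

The leaves of $\omega_E$ are orbits of a two-dimensional group, so the stabilizer of $\omega$ has dimension at least three. If there is no integrating factor, then $h^0(T_\omega)\geq3$. The sheaf $T_\omega$ is reflexive of rank two and degree zero, and it would be trivial if it had two generically independent sections. Hence its sections lie in a subsheaf $\OO(a)$ with $a\geq1$. This gives a constant vector field killing $\omega$.
\end{proof}

\section{The case of degree at most one}

\begin{proposition}\label{zero}
If $\omega\in\Fol(S,d)$ and $d\leq0$, then $d=0$ and $\omega=a\,db-b\,da$ for some $a,b\in V^*$.
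\end{proposition}

\begin{proof}
Choose a line $\ell$ such that $\omega|_\ell\in H^0(\ell,\OO(d))$ is nonzero. Then $d=0$, and $\ell$ is everywhere transverse to the leaves. Projection along the leaves defines a retraction $\phi:U\to\ell$ from a neighborhood of $\ell$, and $N|_U\cong\phi^*T\ell=\phi^*\OO(2)$. By Lemma \ref{nbhd}(2), $\phi=[a:b]$ with $a,b$ linear. The form $a\,db-b\,da$ has the same kernel and the same twist as $\omega$, so it is a constant multiple of $\omega$.
\end{proof}

From now on $G$ is simply laced.

\begin{lemma}\label{lie}
Every hyperplane $K\subset\g_1$ generates the Lie algebra $K\oplus\g_2\oplus\g_3\oplus\cdots$.
\end{lemma}

\begin{proof}
We show that $[K,K]=\g_2$ and that $[K,\g_{j-1}]=\g_j$ for $j\geq3$. Otherwise there is a nonzero $\theta\in\g_j^*$ such that the pairing $\theta([\cdot,\cdot])$ on $\g_1\times\g_{j-1}$ has rank at most two if $j=2$, and at most one if $j\geq3$. This condition is closed and invariant under the Levi subgroup. By (L1), we may take $\theta$ dual to the lowest root $\beta=\sum n_i\alpha_i$ of $\g_j$. The rank is then the number of roots $\gamma$ of $\g_1$ with $(\beta,\gamma)=1$, where roots have square length two.

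We have $(\beta,\alpha_i)\leq0$ for $i\neq k$, and hence $(\beta,\alpha_k)=1$. Together with $(\beta,\beta)=2$, this gives
$$\sum_{i\neq k}n_i\,|(\beta,\alpha_i)|=j-2,\qquad \sum_{i\text{ adjacent to }k}n_i=2j-1 .$$
So some neighbor $\alpha_i$ of $\alpha_k$ is orthogonal to $\beta$. The roots $\alpha_k$ and $\alpha_k+\alpha_i$ show that the rank is at least two, which excludes $j\geq3$.

If $j=2$, then $\beta$ is orthogonal to every simple root in its support except $\alpha_k$. The support is connected and has at least four nodes. Summing over connected subdiagrams with one, two and three nodes containing $\alpha_k$ gives three roots $\gamma$, a contradiction.
\end{proof}

\begin{lemma}\label{D}
Let $\omega\in\Fol(S,d)$.
\begin{enumerate}
\item[\rm(1)] An integrable form in $H^0(S,\Omega^1_S(d+2))$ which agrees with $\omega$ on $D$ equals $\omega$.
\item[\rm(2)] The restriction of $\omega$ to $D$ has no zeros in codimension one.
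\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lie}, the distribution $D\cap T_\omega$ generates $T_\omega$ at a general point. This gives (1).

Suppose that $\omega$ kills $D$ along a prime divisor $H$. At a general point of $H$ we have $\omega\neq0$, and $D\not\subset TH$ because $D$ generates $TS$. By Lemma \ref{lie}, $D\cap TH$ generates $TH$. The integrable form $\omega|_H$ kills this distribution, so it is zero. Then $D\subset T_\omega=TH$ at that point, a contradiction.
\end{proof}

\begin{lemma}\label{transverse}
Let $\omega\in\Fol(S,d)$ and let $\ell$ be a general line. Then $\omega|_\ell$ has $d$ simple zeros, and $\omega:T^+\to N|_\ell$ is surjective at every point. If $d=1$, or if $\alpha_k$ is an end node, then $\ell$ lies in a transverse plane.
\end{lemma}

\begin{proof}
In the variety $\mathcal U$ of pointed lines, consider the divisor $\{(x,\ell):\omega(T_x\ell)=0\}$. By Lemma \ref{D}(2) and (L3), its fibers outside a subset of codimension two in $S$ are reduced hyperplane sections of $\mathcal C_x$. So the divisor is reduced, and a general line meets it transversally. By (L2), the pairs with $\omega(T_x^+)=0$ are the singular points of these hyperplane sections. They form a subset of codimension at least two in $\mathcal U$, which a general line avoids.

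For each zero $x$ of $\omega|_\ell$, the planes $\Pi\supset\ell$ with $\omega(T_x\Pi)\neq0$ form a nonempty open set, by (L3). Under either hypothesis these open sets have a common member $\Pi$. Then $\omega|_\Pi$ has no zero on $\ell$, so its zeros are isolated.
\end{proof}

\begin{proposition}\label{one}
Every $\omega\in\Fol(S,1)$ has an integrating factor.
\end{proposition}

\begin{proof}
On a transverse plane $\Pi$, the tangent sheaf of $\omega|_\Pi$ is trivial, generated by some $v\in\mathfrak{sl}_3$. Choose $w\notin\CC v$ commuting with $v$. It preserves the foliation and is not tangent to it, so it gives an integrating factor on $\Pi$. Apply Lemma \ref{flat}.
\end{proof}

\section{The case of degree two}

\begin{proposition}\label{two}
If $\omega\in\Fol(S,2)$ has neither an integrating factor nor a rational first integral, then it is a linear pull-back from $\PP^2$.
\end{proposition}

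\begin{proof}
Let $\ell$ be general. By Lemma \ref{transverse}, $T_\omega\cap T^+$ has rank $p$ and degree $p-2$. It does not contain $T\ell$, so its summands have degree at most one. Its quotient in $T_\omega|_\ell$ is $\OO^q$. Therefore
\begin{equation}\label{split}
T_\omega|_\ell\cong\OO(1)^{p-2}\oplus\OO^{q+2}\quad\text{or}\quad T_\omega|_\ell\cong\OO(1)^{p-1}\oplus\OO^{q}\oplus\OO(-1).
\end{equation}
Let $E\subset T_\omega|_\ell$ be the subbundle generated by global sections.

\smallskip
\noindent\textbf{Step 1.} Consider the linear maps $f:\PP^1\to S$ onto general lines such that $f^*\omega$ vanishes at $0$ and $\infty$. Let $M$ be a component of the smooth variety they form, and let $e:M\times\PP^1\to S$ be the evaluation map. The space $T_fM$ has codimension two in $H^0(f^*TS)$, and spans it together with $H^0(T\PP^1)$. Hence $e$ is a submersion. Locally over $M$ we can identify $e^*N$ with $\OO_{\PP^1}(4)$ and write
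$$e^*\omega=cz^2\theta,\qquad\theta=\frac{dz}{z}+\sum_{j=-2}^{2}z^j\eta_j .$$
Here $c$ is a unit, and the $\eta_j$ are regular one-forms defined on all of $M$. Integrability gives
\begin{equation}\label{MC}
d\eta_m=\sum_{i+j=m}j\,\eta_i\wedge\eta_j .
\end{equation}
So the common kernel $\mathcal H$ of the $\eta_j$ is involutive, and the $\eta_j$ descend to its local leaf spaces.

If $\sigma\in H^0(f^*T_\omega)$, then $\iota_\sigma d\omega$ is a multiple of $\omega$ along $f$. Thus $\sigma$ does not move the zeros of $f^*\omega$ to first order, and it lies in $T_fM$. It follows that $\mathcal H_f=H^0(f^*T_\omega)$. By \eqref{split} this space has codimension five in $H^0(f^*TS)$. So $\mathcal H$ has codimension three in $M$.

\smallskip
\noindent\textbf{Step 2.} We claim that the leaves of $\mathcal H$ are algebraic. After shrinking $M$, three of the $\eta_j$ form a coframe on the local leaf spaces. Take the coefficients of all the $\eta_j$ in this coframe, together with their iterated coframe derivatives. These are rational functions on $M$ which are constant on leaves, and by \eqref{MC} they determine the structure functions of the coframe. If three of them are independent, the claim follows.

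Otherwise, Cartan's theorem on coframes \cite[Chapter 14]{Ol} gives, near a general point $f$, a nonzero vector field $v$ on the leaf space which preserves the coframe and all these functions. It then preserves every $\eta_j$, and hence $\theta$. So $\xi=\sum z^j\eta_j(v)$ is nonzero and $\theta/\xi$ is closed. This means that $cz^2\xi$ is a holomorphic section of $e^*N$ near $\{f\}\times\PP^1$ which is flat for $e^*\omega$. Since $e$ is a submersion, it is locally the pull-back of a unique germ $g\varphi(u)$. These germs glue near $f(\PP^1)$, and Lemma \ref{nbhd}(1) produces an integrating factor. This contradiction proves the claim.

\smallskip
\noindent\textbf{Step 3.} Let $(f,z)$ be general and put $x=f(z)$. Evaluating at $z$ the leaf of $\mathcal H$ through $f$ gives an algebraic variety $Y_{f,z}$. It is tangent to $T_\omega$, and its tangent space at $x$ is $E_x$. A foliation whose general leaves are algebraic has a rational first integral \cite{Jo}. So the second case of \eqref{split} holds, and $\dim Y_{f,z}=n-2$.

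Suppose that $E_x$ varied with the line through $x$. Along a suitable algebraic curve in $e^{-1}(x)$, the varieties $Y_{f,z}$ would then sweep out an algebraic hypersurface containing an open part of the leaf through $x$. This is excluded for the same reason. Hence the spaces $E_x$ define a distribution $\mathcal G\subset T_\omega$ of codimension two in $S$. It is involutive, since the $Y_{f,z}$ are integral varieties. A general line $\ell$ avoids its singular set, and $\mathcal G|_\ell=E$.

By (L3) there is a plane $\Pi\supset\ell$ such that $T\Pi/T\ell$ is complementary to the image of $\OO(1)^{p-1}\subset E$ in $T^+/T\ell=\OO(1)^p$. Then $TS|_\ell=T\Pi|_\ell\oplus E$. Projection along $\mathcal G$ gives a submersion $\phi:U\to\Pi$ from a neighborhood of $\ell$. On $U$ the foliation is the pull-back of $\omega|_\Pi$, so $N|_U\cong\phi^*\OO(4)$. By Lemma \ref{nbhd}(2), $\phi$ is linear, and $\omega$ is a constant multiple of $\phi^*(\omega|_\Pi)$.
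\end{proof}

\section{End nodes and inner nodes}

\begin{lemma}\label{exceptional}
Let $\omega\in\Fol(S,2)$, and let $Z\cong\PP^3$ be a linear subspace of $S$ with $\omega|_Z=\omega_E$. Then $\omega$ is a linear pull-back of $\omega_E$.
\end{lemma}

\begin{proof}
In the notation of \eqref{exc}, we have $C^2-Q^3=x_0^2\Delta$ with $\Delta$ an irreducible quartic. Put $h=Q^3/C^2$. Since $dh/h=x_0\omega_E/(QC)$, the polynomials
$$s_2=(QC/x_0)^2(1-h)=Q^2\Delta,\qquad s_4=s_2^2/h=QC^2\Delta^2$$
are flat sections of $N^2|_Z$ and $N^4|_Z$. Extend them by Lemma \ref{flat}, using a general line $\ell\subset Z$. Then $\tilde h=s_2^2/s_4$ is a rational first integral on $S$, and along $\ell$ it is the same function of $u$ as $h$ is.

Every prime divisor of $S$ meets $\ell$, so the multiplicities and degrees in the fibers of $\tilde h$ can be read off along $\ell$. We obtain
$$\tilde h=\tilde Q^3/\tilde C^2,\qquad\tilde C^2-\tilde Q^3=l_0^2\tilde\Delta,$$
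where $\tilde Q\in R_2$ and $\tilde C\in R_3$ are coprime and $l_0\in R_1$.

On the normal variety $\{l_0=0\}$, the square of $\tilde C/\tilde Q$ is the regular section $\tilde Q$. So $\tilde C/\tilde Q$ is regular there, and is the restriction of some $l_1\in R_1$. Write $\tilde Q=l_1^2+l_0l_2$ and $\tilde C=l_1^3+l_0B$. The congruence $\tilde C^2\equiv\tilde Q^3$ modulo $l_0^2$ gives $B=\frac32l_1l_2+l_0l_3$ with $l_3\in R_1$. Thus $\tilde Q$ and $\tilde C$ are the pull-backs of $Q$ and $C$ by $(l_0,l_1,l_2,l_3)$.
\end{proof}

\begin{proposition}\label{end}
Let $\alpha_k$ be an end node. Every $\omega\in\Fol(S,2)$ has an integrating factor, or is a linear pull-back from $\PP^2$, or is a linear pull-back of $\omega_E$.
\end{proposition}

\begin{proof}
Let $I$ be the set of nodes at distance two from $\alpha_k$. The planes of $S$ form the flag manifold $\mathcal A=G/P_I$, and those through the base point $x$ form $\mathcal A_x=P/(P\cap P_I)$; see \cite{LM}. By a \emph{pencil} we mean the family of planes which lie in a given $\PP^3\subset S$ and contain a given line, called the axis. The Schubert curves of $\mathcal A$ are pencils whose axes contain $x$. Their root spaces generate $\g$ together with $\mathfrak p_I$, and generate $\mathfrak p$ together with $\mathfrak p\cap\mathfrak p_I$. Consequently:
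\begin{enumerate}
\item[$(*)$] A holomorphic function on an open subset of $\mathcal A$, or of some $\mathcal A_x$, is locally constant if it is locally constant on all pencils in that variety.
\end{enumerate}

Assume that $\omega$ has no integrating factor and is not a linear pull-back of $\omega_E$. By Lemmas \ref{flat}, \ref{P3} and \ref{exceptional}, its restriction to every transverse $\PP^3$ is a linear pull-back from $\PP^2$.

By Lemma \ref{transverse} there is a transverse plane $\Pi_0$. For $a$ in a small connected neighborhood $\mathcal B$ of $[\Pi_0]$ in $\mathcal A$, the plane $\Pi_a$ is transverse too. Choose linear parametrizations $\iota_a:\CC^3\to V$ of these planes, holomorphic in $a$, and put $\omega_a=\iota_a^*\omega$.

The form $\omega_0$ has no integrating factor, by Lemma \ref{flat}. Its tangent sheaf is $\OO(-1)$, so no nonzero vector field on $\PP^2$ preserves its foliation. The Euler field multiplies $\omega_0$ by four. Hence $GL_3$ acts locally freely near $\omega_0$. After adjusting the $\iota_a$, we may assume that all $\omega_a$ lie in a slice transverse to the orbits.

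Consider a pencil meeting $\mathcal B$. The space $Z\cong\PP^3$ containing it is transverse, so $\omega|_Z=\pi^*\omega'$ for a linear map $\pi$ onto $\CC^3$. Along the pencil we have $\omega_a=(\pi\iota_a)^*\omega'$. The map $\pi\iota_a$ is invertible because $\Pi_a$ is transverse. Thus $\omega_a$ moves in one orbit, and therefore both $\omega_a$ and $\pi\iota_a$ are locally constant along the pencil. By $(*)$, $\omega_a=\omega_0$ on $\mathcal B$. Moreover, for a vector $v$ over the axis,
$$\iota_a^{-1}(v)=(\pi\iota_a)^{-1}\pi(v)$$
is locally constant along the pencil. By $(*)$ again, for every $x=[v]$ the function $a\mapsto\iota_a^{-1}(v)$ is locally constant on $\mathcal B\cap\mathcal A_x$.

The variety of pointed planes maps submersively to $S$. So the three components of $\iota_a^{-1}$ descend to sections of $\OO(1)$ near $\Pi_0$. By Lemma \ref{nbhd}(1), they come from a linear map $l:V\to\CC^3$ with $l\iota_a=\mathrm{id}$ for all $a\in\mathcal B$. The forms $l^*\omega_0$ and $\omega$ agree on an open set of planes. Hence they agree on all planes, and so on $D$. Lemma \ref{D}(1) gives $\omega=l^*\omega_0$.
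\end{proof}

For inner nodes we use the quadric
$$\mathbb Q^4=\{x_0y_2+2x_1y_1+x_2y_0=0\}\subset\PP^5 .$$
Put $A=x_1^2+x_0x_2$, $B=y_1^2+y_0y_2$ and $J=x_0y_1-x_1y_0$. These three quadratic forms are prime in the coordinate ring of $\mathbb Q^4$, since adding a multiple of its equation never lowers their rank below three. On $\mathbb Q^4$ they satisfy
\begin{equation}\label{abc}
x_0^2B+y_0^2A=J^2 .
\end{equation}

\begin{proposition}\label{example}
The function $h=x_0^2B/(y_0^2A)$ defines a foliation $\omega_*$ of degree two on $\mathbb Q^4$ which does not extend.
\end{proposition}

\begin{proof}
By \eqref{abc}, the form $x_0y_0AB\,dh/h$ is divisible by $J$. So $\omega_*$ has degree at most two.

The rational first integrals form a field $\CC(h')$, where $h'$ is a pencil whose degree divides four. One of its members contains $\{B=0\}$, so that degree is two or four. If it were two, the pencil would contain $x_0^2$, $y_0^2$, $A$ and $B$, which are linearly independent. Hence $\CC(h')=\CC(h)$.

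Suppose that $F$ is an integrating factor. Then $\omega_*/F=h^*\tau$ for a rational form $\tau$ on $\PP^1$. The form $h^*\tau$ has no divisor of zeros, so $\tau$ has no zero and hence at most two poles. Each of the fibers of $h$ over $0$, $\infty$ and $-1$ has a double component. The form $\tau$ is regular at one of these three values, and $h^*\tau$ vanishes along the corresponding double component, a contradiction. So there is no integrating factor, and $\omega_*$ has degree two by Propositions \ref{zero} and \ref{one}.

The quadric and the function $h$ are preserved by the following three one-parameter groups:
\begin{enumerate}
\item[(i)] $x_i\mapsto tx_i$, with the $y_i$ fixed;
\item[(ii)] $(x_i,y_i)\mapsto(t^ix_i,t^iy_i)$;
\item[(iii)] $(x_0,x_1,x_2)\mapsto(x_0,\,x_1+tx_0,\,x_2-2tx_1-t^2x_0)$, with the same formula for the $y_i$.
\end{enumerate}
Their vector fields are independent where $x_0y_0J\neq0$. Since $T_{\omega_*}$ is reflexive of rank three and degree zero, it is trivial.

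Suppose now that $\omega_*$ extends to $\PP^5$, and apply Proposition \ref{end} to the extension. The components of an integrating factor are invariant hypersurfaces, and $\mathbb Q^4$ is not invariant. So an integrating factor would restrict to one of $\omega_*$, which is impossible. If $\omega_*$ were a linear pull-back from $\PP^2$, the fibers of the projection would give a subsheaf of $T_{\omega_*}$ of degree at least $4-3=1$. This is impossible too.

There remains the case $l_0\omega_*=3C'dQ'-2Q'dC'$, where $l_0$, $Q'$ and $C'$ are nonzero of degrees one, two and three. If $l_0$ divides $Q'C'$, the quotient is an integrating factor. Otherwise $Q'$ and $C'$ are coprime, because a common factor divides $l_0\omega_*$. Then $Q'^3/C'^2$ is a first integral of degree six on a general line. But the degree of every element of $\CC(h)$ on a general line is divisible by four.
\end{proof}

\smallskip
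\noindent{\it Proof of Theorems \ref{main0}, \ref{main1} and \ref{main2}.}
Proposition \ref{zero} gives Theorem \ref{main0}. Note that a nonzero form $a\,db-b\,da$ has no divisor of zeros, since negative degrees do not occur. The structure and extension statements in Theorem \ref{main1} follow from Propositions \ref{one} and \ref{two} with Lemma \ref{closed}. For an end node, Proposition \ref{end} and Lemma \ref{closed} show that every foliation of degree two extends.

Let $\alpha_k$ be an inner node. With two of its neighbors it forms a subdiagram of type $A_3$, which defines a Schubert variety $\mathbb Q^4\subset S$. The span $\CC^6$ of this quadric is the top weight space in $V$ of a cocharacter. The projection $\pi:V\to\CC^6$ along the other weight spaces maps the cone over $S$ to the cone over $\mathbb Q^4$, and is the identity on the latter. The form $\pi^*\omega_*$ restricts to $\omega_*$, so it has no divisor of zeros and belongs to $\Fol(S,2)$. An extension of it would restrict to an extension of $\omega_*$ on $\PP^5$, contrary to Proposition \ref{example}.

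It remains to count components. Suppose that $S$ contains a $\PP^3$, that $d\in\{1,2\}$, and that all foliations of degree $d$ on $S$ extend. Then $\Fol(S,d)$ is the union of the closures of the restrictions of the components of $\Fol(\PP(V),d)$. Restricting further to the $\PP^3$ maps each of these irreducible sets dominantly to the component of $\Fol(\PP^3,d)$ of the same type. By Theorem \ref{known}, none of them contains another. So there are two components for $d=1$ and six for $d=2$. \qed

\end{document}
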